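# A short elementary proof that GCV is consistent for sketched ridge ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patil and LeJeune proved that generalized cross-validation (GCV) consistently estimates every subquadratic risk functional of an ensemble of freely sketched ridge regressions. We give a short, self-contained proof at full strength: almost sure convergence, 4+δ moments, no model for the response, any ensemble size, and every admissible penalty, including zero and negative ones. The tools are Burkholder's inequality, the Sherman–Morrison formula and Lagrange interpolation. Freeness is needed only to ensure that the members of the ensemble have asymptotically equal spectra.

## 1. The theorem

For each $n$, let $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $0\le i\le n$, be i.i.d., with $p\asymp n$. Index $0$ is the test point. The other observations form $X\in\mathbb R^{n\times p}$ and $y\in\mathbb R^n$, and $\hat\Sigma=X^\top X/n$. We assume:

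**(D)** $x_0=\Sigma^{1/2}\xi$, where $\xi$ has independent coordinates of mean $0$ and variance $1$. For some $\delta>0$, the quantities $\|\Sigma\|$, $\mathbb E|\xi_j|^{4+\delta}$ and $\mathbb E|y_0|^{4+\delta}$ are uniformly bounded.

Fix $K$. The sketches $S_1,\dots,S_K\in\mathbb R^{p\times q}$, for all $n$, are drawn independently of the data. Put $U_k=XS_k/\sqrt n$ and $W_k=U_kU_k^\top$. At penalty $z$, define
$$
\beta_k(z)=\tfrac1{\sqrt n}S_k(U_k^\top U_k+z)^{-1}U_k^\top y,\qquad
M_k(z)=z(W_k+z)^{-1},\qquad d_k(z)=\tfrac1n\operatorname{tr}M_k(z).
$$
Thus $\beta_k$ is the $k$th sketched ridge estimator, $I-M_k$ is its smoothing matrix, and $M_ky$ is its residual vector.

Fix a penalty $\lambda\in\mathbb R$. The ensemble estimator, its GCV residuals, and the GCV residuals of member $k$ are
$$
\hat\beta=\frac1K\sum_k\beta_k(\lambda),\qquad
\hat\rho=\frac{\sum_kM_k(\lambda)y}{\sum_kd_k(\lambda)},\qquad
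\rho_k=\frac{M_k(\lambda)y}{d_k(\lambda)}.
$$
At $\lambda=0$ these are defined by continuation, as in [1]. The admissible penalties are those above
$$
\lambda_0=-\liminf_n\min_k\lambda^+_{\min}(W_k),
$$
where $\lambda_{\min}^+$ is the least positive eigenvalue.

Let $t:\mathbb R^2\to\mathbb R$ satisfy $|t(u)-t(v)|\le L(1+|u|+|v|)|u-v|$. For $\gamma\in\mathbb R^p$ and $r\in\mathbb R^n$, put
$$
T(\gamma)=\mathbb E_{x_0,y_0}\,t(y_0,x_0^\top\gamma),\qquad
\hat T(r)=\frac1n\sum_{i=1}^nt(y_i,y_i-r_i).
$$

The main consistency theorem of Patil and LeJeune [1, "Functional consistency"] states that
$$
\hat T(\hat\rho)-T(\hat\beta)\to0\quad\text{almost surely, for every }\lambda>\lambda_0.
$$
The choice $t(a,b)=(a-b)^2$ gives their consistency theorem for squared risk. They assume a slightly stronger form of (D), together with:

**(F)** Almost surely, for each $k$, the matrices $S_kS_k^\top$ and $\hat\Sigma$ converge in joint moments to bounded, infinitesimally free operators. The matrices $S_kS_k^\top$ have a common limit law, with an analytic S-transform.

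We use only two consequences of (F), both checked in Section 7.

**(S)** Almost surely, $\|S_k\|_F^2=O(n)$ and $\|S_k\|\le n^{o(1)}$ for each $k$.

**(E)** Almost surely, $\operatorname{tr}f(W_k)-\operatorname{tr}f(W_l)=o(n)$ for all $k,l$ and all continuous $f$ on $[0,\infty)$ that vanish at infinity.

> **Theorem.** Assume (D) and (S), and fix $\lambda$ and $t$. Almost surely on the event $\{\lambda>\lambda_0\}$:
>
> (a) $\hat T\big(\frac1K\sum_k\rho_k\big)-T(\hat\beta)\to0$;
>
> (b) if (E) also holds, then $\hat T(\hat\rho)-T(\hat\beta)\to0$.

Part (b) contains the theorem of [1]. Part (a) requires nothing of the sketches beyond the size bounds (S).

## 2. Previous work and what is new

The proof in [1] compares GCV with leave-one-out cross-validation. It takes the consistency of leave-one-out, and the uniform concentration of leverages, from the proof of Theorem 3 of Patil, Rinaldo and Tibshirani [2]. It passes from sketched to unsketched resolvents by the infinitesimal subordination theorem of LeJeune et al. [3, Theorem 7.2]. A separate proof in [1] for squared loss also uses second-order deterministic equivalents and the unsketched GCV theorem of [4].

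I know of no later proof of the full theorem. Bellec et al. [5] treat squared loss for subsample ensembles, and the memberwise correction in (a) is the full-overlap form of one of their estimators. Shinkyu [6] and Stark and Dörnemann [7] treat GCV for a single unsketched ridge estimator under squared loss. Lu, Goodhill and Hu [8] prove leave-one-out consistency for polynomial spectral filters, under squared loss in a linear model.

We keep the comparison with leave-one-out, but replace all the imported results by three short arguments.

1. Leave-one-out estimates the risk, by one telescoping sum over a binary tree (Section 4). The device is that of Bousquet, Klochkov and Zhivotovskiy [9]. We apply it to refitted estimators instead of conditional expectations.
2. For positive penalties, GCV residuals match leave-one-out residuals, by the classical rank-one computation [10] with the sketch held fixed (Section 5). Leverages need to concentrate only on average.
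3. Zero and negative penalties follow from positive ones by polynomial extrapolation (Section 6).

The proof uses no subordination, S-transform, deterministic equivalent or theorem on extreme eigenvalues. Its weaker hypotheses also cover CountSketch and subsampled cosine transforms, for which [1] checks freeness only numerically.

## 3. Conventions and tools

Condition on the sketches, so that they are deterministic. Replacing $(x_i,S_k)$ by $(\xi_i,\Sigma^{1/2}S_k)$ preserves (S), the matrices $U_k$, and all predictions. So **we assume $\Sigma=I$** until Section 7.

Put $s=2+\delta/2$ and $\Lambda=2+\max_k\|S_k\|=n^{o(1)}$. We write $|v|$ for the Euclidean norm, $|v|_n=|v|/\sqrt n$, and $\|\cdot\|_m$ for the $L^m$ norm. The notation $a\lesssim b$ means $a\le n^{o(1)}b$. Constants $c,C>0$ do not depend on $n$. In almost sure statements they may depend on the outcome.

Burkholder's inequality [11], followed by Minkowski's, says that martingale differences $\eta_j$ satisfy
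$$
\Big\|\sum_j\eta_j\Big\|_m^2\le C_m\sum_j\|\eta_j\|_m^2\qquad(m\ge2).\tag{1}
$$
Hence, for a fixed vector $v$ and a fixed symmetric matrix $Q$,
$$
\|x_0^\top v\|_{2s}\le C|v|,\qquad \|x_0^\top Qx_0-\operatorname{tr}Q\|_s\le C\|Q\|_F.\tag{2}
$$
For the second bound, take $\eta_j=Q_{jj}(\xi_j^2-1)+2\xi_j\sum_{l<j}Q_{jl}\xi_l$ and use the first.

Cauchy–Schwarz now gives, for fixed $\gamma,\gamma'$ and any $r,r'$,
$$
|T(\gamma)-T(\gamma')|\le\|t(y_0,x_0^\top\gamma)-t(y_0,x_0^\top\gamma')\|_s\le C(1+|\gamma|+|\gamma'|)\,|\gamma-\gamma'|,\tag{3}
$$
$$
|\hat T(r)-\hat T(r')|\le C(1+|y|_n+|r|_n+|r'|_n)\,|r-r'|_n.\tag{4}
$$

Since $s>2$, we can fix $\varepsilon>0$ with $s(\frac12-2\varepsilon)>1$. Markov's inequality and Borel–Cantelli give the following principle.

**(BC)** Suppose that for each $n$ we have $n^{o(1)}$ random variables whose $L^s$ norms are uniformly $\lesssim n^{-1/2}$. Then almost surely, for large $n$, all of them have modulus at most $n^{-2\varepsilon}$.

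By (1), this applies to $|y|_n^2-\mathbb Ey_0^2$. So $|y|_n=O(1)$ almost surely.

## 4. Leave-one-out estimates the risk

For each $B\subseteq[n]$, let $\gamma^B\in\mathbb R^p$ be a function of the training observations outside $B$. For $A\ge1$, call this family *$A$-stable* if $\gamma^{[n]}=0$ and
$$
\|\gamma^B-\gamma^{B'}\|_{2s}\le A\sqrt{|B'|/n}\qquad\text{whenever }B\subseteq B'.
$$
Its leave-one-out residuals are $r_i=y_i-x_i^\top\gamma^{\{i\}}$.

**Lemma 1.** For an $A$-stable family and $n\ge2$,
$$
\|\hat T(r)-T(\gamma^\emptyset)\|_s\le CA^2\,\frac{\log n}{\sqrt n}.
$$
The constant depends on $t$ only through $L$.

*Proof.* Taking $B'=[n]$ gives $\|\gamma^B\|_{2s}\le A$. So for $B\subseteq B'$,
$$
\big\|(1+|\gamma^B|+|\gamma^{B'}|)\,|\gamma^B-\gamma^{B'}|\big\|_s\le3A^2\sqrt{|B'|/n}.\tag{5}
$$
Halve $[n]$ repeatedly, as evenly as possible, down to singletons. In the resulting tree, each non-root node $B$ has a parent $B'$ with $|B'|\le3|B|$. Put $\ell_i(\gamma)=t(y_i,x_i^\top\gamma)-T(\gamma)$. Telescoping from each leaf to the root gives
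$$
\sum_i\ell_i(\gamma^{\{i\}})=\sum_i\ell_i(0)+\sum_{B\ne[n]}\Delta_B,\qquad
\Delta_B=\sum_{i\in B}\big(\ell_i(\gamma^B)-\ell_i(\gamma^{B'})\big),
$$
where $B$ runs over the nodes of the tree.

Given the observations outside $B$, both $\gamma^B$ and $\gamma^{B'}$ are fixed. The terms of $\Delta_B$ are then independent and centered. Applying (1) and (3) conditionally, and then (5), we get
$$
\|\Delta_B\|_s\le C\sqrt{|B|}\cdot A^2\sqrt{|B|/n}=CA^2|B|/\sqrt n.
$$
The sizes of the non-root nodes sum to at most $n\lceil\log_2n\rceil$. Also $\|\sum_i\ell_i(0)\|_s\le C\sqrt n$ by (1). Dividing by $n$ gives the claimed bound for $\hat T(r)-\frac1n\sum_iT(\gamma^{\{i\}})$.

Finally, $\|T(\gamma^{\{i\}})-T(\gamma^\emptyset)\|_s\le CA^2/\sqrt n$ by (3) and (5). ∎

In statements about one member of the ensemble, we drop the index $k$. For $z>0$, put $\beta^B(z)=Sb_B$, where $b_B$ minimizes
$$
\Phi_B(b)=\sum_{i\in[n]\setminus B}(y_i-x_i^\top Sb)^2+nz|b|^2.
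$$
Then $\beta^\emptyset(z)=\beta(z)$ and $\beta^{[n]}(z)=0$. Write $r(z)$ for the leave-one-out residuals of this family. As in [12], stability comes from strong convexity.

**Lemma 2.** For $z$ bounded away from $0$, we have $|\beta^B(z)|\le C\Lambda|y|_n$, and the family $\beta^B(z)$ is $C\Lambda^2$-stable.

*Proof.* The first claim follows from $nz|b_B|^2\le\Phi_B(0)\le|y|^2$. It gives $\|\beta^B\|_{2s}\le C\Lambda$.

For $B\subseteq B'$ we have $\Phi_{B'}(b_B)\le\Phi_B(b_B)\le\Phi_B(b_{B'})$. Therefore
$$
nz|b_B-b_{B'}|^2\le\Phi_{B'}(b_B)-\Phi_{B'}(b_{B'})\le\sum_{i\in B'\setminus B}(y_i-x_i^\top\beta^{B'})^2.
$$
Each observation in this sum is independent of $\beta^{B'}$. By (2), each term has $L^s$ norm at most $C\Lambda^2$. Hence $\|b_B-b_{B'}\|_{2s}\le C\Lambda\sqrt{|B'|/n}$, and we multiply by $\|S\|$. ∎

Stability passes to linear combinations by the triangle inequality. So Lemma 1 applies to ensembles with no analysis of interactions between their members.

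## 5. Positive penalties

For one member, define
$$
Q=S(U^\top U+z)^{-1}S^\top,\qquad\tau(z)=\tfrac1n\operatorname{tr}Q.
$$
For $z>0$ we have $0\le\tau(z)\le\|S\|_F^2/(nz)\le C/z$ and $\|M(z)\|\le1$.

**Lemma 3.** Let $Z_n$ be deterministic sets of $n^{o(1)}$ points in a fixed compact subset of $(0,\infty)$. Almost surely, uniformly over $z\in Z_n$,
$$
|(1+\tau(z))\,d(z)-1|\lesssim n^{-\varepsilon},\qquad
|(1+\tau(z))\,M(z)y-r(z)|_n\lesssim n^{-\varepsilon}.
$$

*Proof.* Define $Q_i$ like $Q$, but with row $i$ of $U$ deleted, and put $\tau_i=x_i^\top Q_ix_i/n\ge0$. The Sherman–Morrison formula gives
$$
M_{ii}=\frac1{1+\tau_i},\qquad (My)_i=\frac{r_i}{1+\tau_i}.
$$
Put $\theta_i=(\tau-\tau_i)/(1+\tau_i)$. The two quantities to bound are $|\frac1n\sum_i\theta_i|$ and $(\frac1n\sum_i\theta_i^2r_i^2)^{1/2}$. Note that $|\theta_i|\le C$ and $|\theta_i|\le|\tau-\tau_i|$.

We have $0\preceq Q\preceq Q_i\preceq SS^\top/z$, and $Q_i-Q$ has rank at most one. Hence
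$$
0\le\operatorname{tr}(Q_i-Q)\le\|Q_i\|\lesssim1,\qquad
\|Q_i\|_F^2\le\|Q_i\|\operatorname{tr}Q_i\lesssim n.
$$
Since $Q_i$ is independent of $x_i$, (2) gives $\|\theta_i\|_s\lesssim n^{-1/2}$. By Minkowski's inequality in $L^{s/2}$, the same bound holds for the $L^s$ norm of $|\theta|_n$. By (BC), eventually $|\theta|_n\le n^{-2\varepsilon}$. This proves the first claim.

For the second, put $m=n^\varepsilon$. Then
$$
\frac1n\sum_i\theta_i^2r_i^2\le2m^2|\theta|_n^2+\frac Cn\sum_i(|r_i|-m)_+^2.
$$
The first term is eventually at most $2n^{-2\varepsilon}$. The last average is the leave-one-out estimate for the loss $(|a-b|-m)_+^2$, whose constant $L$ does not depend on $m$. By Lemmas 1 and 2 and (BC), it is eventually within $n^{-2\varepsilon}$ of
$$
\mathbb E_{x_0,y_0}\big(|y_0-x_0^\top\beta(z)|-m\big)_+^2\le Cm^{-2}(1+|\beta(z)|)^4\lesssim n^{-2\varepsilon}.
$$
Here we used $(|u|-m)_+^2\le u^4/m^2$, (2), and $|\beta(z)|\le C\Lambda|y|_n$. ∎

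**Proof of the Theorem for $\lambda>0$.** Apply Lemma 3 with $Z_n=\{\lambda\}$. For each $k$ it gives
$$
\liminf_n d_k(\lambda)>0,\qquad|\rho_k|_n=O(1),\qquad|\rho_k-r_k(\lambda)|_n\to0,
$$
where $r_k(\lambda)$ is the leave-one-out residual vector of member $k$. The family $\frac1K\sum_k\beta_k^B(\lambda)$ is $n^{o(1)}$-stable, and its leave-one-out residuals are $\frac1K\sum_kr_k(\lambda)$. So Lemma 1, (BC) and (4) prove (a).

For (b), write
$$
\hat\rho=\sum_kw_k\rho_k,\qquad w_k=\frac{d_k(\lambda)}{\sum_ld_l(\lambda)}.\tag{6}
$$
Condition (E) with $f(\sigma)=\lambda/(\sigma+\lambda)$ gives $w_k\to1/K$. Now (b) follows from (a) and (4). ∎

## 6. Zero and negative penalties

Fix $\lambda\le0$. We approximate the fit at $\lambda$ by a linear combination of fits at positive penalties, to which Lemma 1 applies. The only obstacle is a possible pole at $z=0$, which we remove first.

### Removing the pole

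For one member, let $P$ be the projection onto $\ker U$. Let $(\sigma_l,v_l)$ be the eigenvalues and orthonormal eigenvectors of $U^\top U$. Then
$$
\tau(z)=\frac\kappa z+\sum_{\sigma_l>0}\frac{|Sv_l|^2/n}{\sigma_l+z},\qquad\kappa=\frac1n\|PS^\top\|_F^2.\tag{7}
$$
The numerators, including $\kappa$, are nonnegative and sum to $\|S\|_F^2/n=O(1)$.

**Lemma 4.** Almost surely, for large $n$, either $W$ is invertible or $\kappa\le\Lambda^2/\sqrt n$.

*Proof.* We use an observation of Odlyzko [13]. If all atoms of the coordinates of $x_i$ have mass at most $\alpha$, then
$$
\mathbb P(Nx_i=0)\le\alpha^{\operatorname{rank}N}
$$
for every fixed matrix $N$. Indeed, the equation determines $\operatorname{rank}N$ coordinates from the others. We can take a constant $\alpha<1$, because an independent copy $\xi_j'$ of $\xi_j$ satisfies
$$
4=\big(\mathbb E(\xi_j-\xi_j')^2\big)^2\le\mathbb E(\xi_j-\xi_j')^4\;\mathbb P(\xi_j\ne\xi_j').
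$$

Define $P_i$ like $P$, with row $i$ of $U$ deleted. It is independent of $x_i$. If $W$ is singular, some row $i$ of $U$ lies in the span of the others. Then $P=P_i$ and $P_iS^\top x_i=0$. If also $\kappa>\Lambda^2/\sqrt n$, then $P_iS^\top$ has rank greater than $\sqrt n$. So the lemma fails at $n$ with probability at most $n\alpha^{\sqrt n}$, which is summable. ∎

Define
$$
h(z)=\begin{cases}1+\tau(z)&\text{if $W$ is invertible},\\ 1+\tau(z)-\kappa/z&\text{if $W$ is singular},\end{cases}
\qquad F=hM,\qquad\phi=\tfrac1n\operatorname{tr}F=hd.
$$

Let $D$ be a compact subset of $\{\operatorname{Re}z>\lambda_0\}$. For large $n$, we have $|\sigma_l+z|\ge c$ for all $z\in D$ and all $\sigma_l>0$. By (7), $zh(z)$ is holomorphic near $D$ and uniformly bounded on it. The same is true of $F$:

- If $W$ is invertible, then $F=zh(z)\,(W+z)^{-1}$, and both factors have these properties.
- If $W$ is singular, then $h$ itself has them. So does $M$, whose eigenvalues are $1$ and $z/(\sigma_l+z)$.

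The singular value decomposition of $U$ likewise shows that $\beta(z)$ is holomorphic near $D$, since it involves only the factors $\sqrt{\sigma_l}/(\sigma_l+z)$ with $\sigma_l>0$. Thus, on $D$,
$$
|\phi(z)|\le C,\qquad|F(z)y|_n\le C,\qquad|\beta(z)|\le C\Lambda.\tag{8}
$$
By Lemma 4, replacing $1+\tau$ by $h$ does not affect Lemma 3. Uniformly over $z\in Z_n$,
$$
|\phi(z)-1|\lesssim n^{-\varepsilon},\qquad|F(z)y-r(z)|_n\lesssim n^{-\varepsilon}.\tag{9}
$$

### Extrapolation

Put $J=\lceil\sqrt{\log n\,\log\Lambda}\,\rceil$, so that $J=o(\log n)$ and $\log\Lambda=o(J)$. Take the deterministic nodes and Lagrange coefficients
$$
z_j=1+\frac jJ,\qquad c_j=\prod_{l\ne j}\frac{\lambda-z_l}{z_j-z_l}\qquad(0\le j\le J).
$$
Then $\sum_jc_j=1$, and
$$
\sum_j|c_j|\le\sum_j\frac{(2+|\lambda|)^JJ^J}{j!\,(J-j)!}\le\big(2e(2+|\lambda|)\big)^J=n^{o(1)}.\tag{10}
$$

On the event $\{\lambda>\lambda_0\}$, choose $a$ with $|\lambda|<a<-\lambda_0$, and let $D=\{|z-2|\le2+a\}$. For a scalar or vector function $f$ holomorphic near $D$, the residue theorem gives Hermite's formula
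$$
f(\lambda)-\sum_jc_jf(z_j)=\frac1{2\pi i}\oint_{\partial D}\frac{f(z)}{z-\lambda}\prod_j\frac{\lambda-z_j}{z-z_j}\,dz.
$$
On $\partial D$, each factor of the product has modulus at most
$$
\frac{z_j+|\lambda|}{z_j+a}\le\omega:=\frac{2+|\lambda|}{2+a}<1.
$$
Therefore
$$
\Big|f(\lambda)-\sum_jc_jf(z_j)\Big|\le C\omega^J\sup_D|f|.\tag{11}
$$
Our choice of $J$ ensures that $\Lambda^2\omega^J\to0$.

**Proof of (a) for $\lambda\le0$.** Apply (11) to $\phi$ and $Fy$, and use (8)–(10) with $Z_n=\{z_0,\dots,z_J\}$. This gives
$$
\phi(\lambda)\to1,\qquad\Big|F(\lambda)y-\sum_jc_jr(z_j)\Big|_n\to0.
$$
The factor $h$ cancels in $Fy/\phi$. So $\rho_k=F_k(\lambda)y/\phi_k(\lambda)$, and by continuity this also holds at $\lambda=0$. Hence
$$
|\rho_k|_n=O(1),\qquad\Big|\rho_k-\sum_jc_jr_k(z_j)\Big|_n\to0.\tag{12}
$$

By Lemma 2 and (10), the family
$$
\gamma^B=\frac1K\sum_k\sum_jc_j\beta_k^B(z_j)
$$
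is $n^{o(1)}$-stable. Since $\sum_jc_j=1$, its leave-one-out residuals are $\frac1K\sum_{k,j}c_jr_k(z_j)$. Lemma 1, (BC), (4) and (12) give
$$
\hat T\Big(\frac1K\sum_k\rho_k\Big)-T(\gamma^\emptyset)\to0.
$$
Finally, (8) and (11) give $|\hat\beta|\le C\Lambda$ and $|\hat\beta-\gamma^\emptyset|\le C\Lambda\omega^J$. By (3), $T(\gamma^\emptyset)-T(\hat\beta)\to0$. ∎

**Proof of (b) for $\lambda\le0$.** By (a), (4) and (12), it suffices to show that the weights in (6) tend to $1/K$. For large $n$, the spectra of all $W_k$ lie in $\{0\}\cup[a,\infty)$. Condition (E) therefore applies to every continuous function on this set that vanishes at infinity. In particular, $d_k(\lambda)-d_l(\lambda)\to0$. At $\lambda=0$ the relevant function is the indicator of $\{0\}$.

If $\lambda<0$, then $h_k(\lambda)d_k(\lambda)\to1$ and $h_k(\lambda)=O(1)$. So $|d_k(\lambda)|\ge c$, and $w_k\to1/K$.

If $\lambda=0$, the limit $\phi_k(0)\to1$ gives two cases.

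- If $W_k$ is singular, then $\phi_k(0)=h_k(0)d_k(0)$, so $d_k(0)\ge c$.
- If $W_k$ is invertible, then $d_k(0)=0$ and $\phi_k(0)=\kappa_kd_k'(0)$. So $d_k'(0)=\frac1n\operatorname{tr}W_k^{-1}\ge c$.

Since $d_k(0)-d_l(0)\to0$, for each large $n$ all members fall in the same case. In the first case, $w_k=1/K+o(1)$ as before. In the second, $w_k=d_k'(0)/\sum_ld_l'(0)$, and (E) with $f(\sigma)=1/\max(\sigma,a)$ gives the same conclusion. ∎

## 7. The statements of Patil and LeJeune

We return to the original coordinates.

**(F) implies (S) and (E).** Put $A_k=S_kS_k^\top$. Convergence of moments gives $\|S_k\|^{2m}\le\operatorname{tr}A_k^m=O(n)$ for every fixed $m$. This yields (S).

Infinitesimal freeness includes ordinary freeness, and the mixed moments of free elements are determined by their individual moments. So $\lim\frac1p\operatorname{tr}(A_k\hat\Sigma)^m$ does not depend on $k$. By the method of moments, the spectral distributions of $A_k^{1/2}\hat\Sigma A_k^{1/2}$ converge weakly to a common compactly supported law. These matrices have the same nonzero eigenvalues as the $W_k$, which yields (E).

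This completes the proof of the main theorem of [1]. Its two companion statements also follow.

**Wasserstein convergence.** Let $\hat{\mathcal P}_n$ be the empirical law of $(y_i,y_i-\hat\rho_i)$, and let $\mathcal P_n$ be the conditional law of $(y_0,x_0^\top\hat\beta)$. Their Wasserstein-2 distance tends to $0$ almost surely.

To see this, apply (b) to $t(u)=|u|^2$ and to a countable convergence-determining family of bounded Lipschitz functions. Since $|\hat\rho|_n=O(1)$, the laws $\mathcal P_n$ have bounded second moments. By (2) they have bounded fourth moments. Every subsequence thus has a further subsequence along which $\mathcal P_n$ converges weakly and in second moment. Along it, $\hat{\mathcal P}_n$ has the same limit in both senses, which is Wasserstein-2 convergence.

**The inflation factors.** The squared-risk theorem in [1] also records that two factors $\mu'$ and $\mu''$ are asymptotically equal. By their definitions in [1], they are one common scalar times
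$$
\frac{\mu^2}n\operatorname{tr}\big[\Sigma(\hat\Sigma+\mu)^{-2}\big]
\quad\text{and}\quad
\frac{\frac{\mu^2}n\operatorname{tr}\big[\hat\Sigma(\hat\Sigma+\mu)^{-2}\big]}{\big(1-\frac1n\operatorname{tr}[\hat\Sigma(\hat\Sigma+\mu)^{-1}]\big)^2}.
$$
As in [1], the claim reduces to showing that these expressions differ by $o(1)$. They equal $-\mu^2\tau'(\mu)$ and $-\mu^2(1/d)'(\mu)$ for the unsketched problem.

Let $\lambda_0$ now refer to that problem. By (9), $\phi\to1$ at every positive rational. By (8) and Vitali's theorem, $\phi\to1$ locally uniformly on $\{\operatorname{Re}z>\lambda_0\}$. With Lemma 4, this gives
$$
\psi(z):=z\Big(\frac1{d(z)}-1-\tau(z)\Big)=zh(z)\Big(\frac1{\phi(z)}-1\Big)-\kappa\mathbf 1_{\{W\text{ singular}\}}\to0
$$
locally uniformly. By Cauchy's estimate, so does $z\psi'-\psi=z^2(1/d-\tau)'$, which is the required difference.

**Practical sketches.** Condition (E) can also be checked without freeness. Suppose the $S_k$ are identically distributed and $S_kS_k^\top$ is a function of $O(n)$ independent variables. Suppose that changing one variable changes this matrix by a matrix of bounded rank.

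For smooth compactly supported $f$, eigenvalue interlacing shows that such a change moves $\operatorname{tr}f(W_k)$ by $O(1)$. Apply (1) to the Doob martingale given $X$, and then (BC). It follows that $\frac1n\operatorname{tr}f(W_k)$ is almost surely within $o(1)$ of its conditional mean, which does not depend on $k$. Taking a countable dense family of $f$ proves (E).

When $q\asymp p$, this covers two standard sketches.

- CountSketch has independent rows. Its squared norm is at most the largest number of nonzero entries in a column. With $n^{o(1)}$ nonzero entries per row, this is almost surely $n^{o(1)}$ by the binomial tail bound.
- A subsampled randomized cosine or Hadamard transform has $\|S\|^2=p/q$. It is generated by $p$ independent signs and $p$ independent uniform variables, whose $q$ smallest values select the columns.

Both satisfy (S) and (E), so GCV is consistent for both.
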